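\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\title[Riesz basis with parentheses for the Dirac system]
{An elementary proof of the Riesz basis property with parentheses
for the Dirac system with a summable potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{THEOREM}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\fR}{\mathfrak R}
\newcommand{\vf}{\mathbf f}
\newcommand{\vg}{\mathbf g}
\newcommand{\vh}{\mathbf h}
\newcommand{\vy}{\mathbf y}
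\DeclareMathOperator{\Rn}{Rn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{abstract}
We consider the Dirac operator $\cL_{P,U}$ given in $\HH=(L_2[0,\pi])^2$ by
$$
\ell_P(\vy)=B\vy'+P\vy,\qquad
B=\begin{pmatrix}-i&0\\0&i\end{pmatrix},\qquad
P=\begin{pmatrix}p_1&p_2\\p_3&p_4\end{pmatrix},
$$
with complex-valued $p_j\in L_1[0,\pi]$ and arbitrary regular boundary
conditions $U(\vy)=C\vy(0)+D\vy(\pi)=0$. Its root subspaces, grouped according
to pairs of eigenvalues, are known to form a Riesz basis of subspaces. We give a
short direct proof. The main estimate follows from Bessel's inequality and one
integration by parts. Completeness follows from the same estimate, applied to
the potentials $sP$, because a continuous family of projections has constant
rank. The asymptotics of the eigenvalues and the Riesz basis property in the
strongly regular case are obtained as by-products.
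\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

Regular boundary conditions were singled out by G.~D.~Birkhoff \cite{B} and
J.~D.~Tamarkin \cite{Ta} for scalar equations, and by Birkhoff and R.~E.~Langer
\cite{BL} for first order systems. In the scalar case the root functions form a
Riesz basis under strong regularity (V.~P.~Mikhailov, G.~M.~Kesel'man,
N.~Dunford; see \cite[Ch.~XIX]{DS}), and a Riesz basis with parentheses under
regularity alone (A.~A.~Shkalikov \cite{Sh79}). P.~Djakov and B.~Mityagin
\cite{DM} proved both statements for the Dirac operator with $P\in L_2$. For
$P\in L_1$ the strongly regular case was settled independently by A.~M.~Savchuk
and Shkalikov \cite{SavSh} and by A.~A.~Lunyov and M.~M.~Malamud \cite{LM1}. The
theorem on parentheses for $P\in L_1$, which is our subject, first appeared in
\cite{SavSh}. Detailed proofs were given by Savchuk and I.~V.~Sadovnichaya
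\cite[Theorem~5.1]{SS} and in \cite{LM1}; see also the survey \cite{SS20}.
Results for $n\times n$ systems were announced in \cite{Sh21} and proved in
\cite{LM2}. Recently Mityagin and P.~Siegl \cite{MS} treated Dirichlet
conditions and distributional potentials whose Fourier coefficients have power
decay. That class does not contain $L_1$.

The proofs in \cite{SavSh,SS,LM1,LM2} share a plan. One first establishes the
Riesz basis property in the strongly regular case. This requires asymptotics of
the eigenfunctions (obtained in \cite{LM1,LM2} from transformation operators), a
study of the adjoint problem, and a separate completeness theorem. A regular
operator is then treated as a bounded perturbation of a strongly regular one. In
\cite{SS} the last step rests on Carleson's interpolation theorem and von
Neumann's inequality.

The proof below needs none of these steps. It deals with all regular conditions
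at once, and the spectral parameter stays in one horizontal strip. There are two
observations. First, the spectral projections $\cP_n$ are integrals over the
translates of one contour by $2n$. Summing over $n$ under the integral sign, we
meet only the orthogonal system $\{e^{2inx}\}$, and Bessel's inequality gives
$$
\sum_{|n|\geqslant N}|\langle\cP_n\vf,\vg\rangle|\leqslant K\|\vf\|\,\|\vg\|.
$$
Second, this bound is uniform for the potentials $sP$ with complex $s$,
$|s|\leqslant2$. By Cauchy's estimate, the projection
$I-\sum_{|n|\geqslant N}\cP_n(s)$ is therefore norm continuous in $s$. Its rank
is finite at $s=0$, hence at $s=1$, and completeness follows.

Several ingredients are borrowed. Proving an unconditional basis property by
estimating a sum of contour integrals of this kind is a standard method; see
\cite[\S6]{Sh16}, \cite{MoSh} and \cite{MS}. The integration by parts in
Lemma~\ref{lem:bessel} adapts \cite[Lemma~4.3]{SS}, which is applied there to the
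eigenfunctions of a strongly regular operator. The description of the
unperturbed operator is a matrix form of the one in \cite{DM}. Deducing
completeness from the finite rank of a remainder projection is an idea of
J.~Schwartz (see \cite[Ch.~XIX, \S2]{DS} and compare \cite[Ch.~V, \S4.5]{K}).
There the perturbed and unperturbed remainders are shown to be close. We avoid
such an estimate by varying the coupling constant, a device familiar for a single
Riesz projection. Apart from basic analysis, the only result used without proof
is the textbook Theorem~\ref{A}.

The first section collects the definitions, two facts about projections, and the
case $P=0$. The second contains two lemmas on the fundamental matrix. The main
estimate is proved in the third section, completeness in the fourth, and the
basis theorem in the fifth.

\section{Notation and preliminary results.}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and
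norm of $\HH$, and $(\cdot,\cdot)$ and $|\cdot|$ for those of $\mathbb C^2$.
Matrices carry the operator norm, and $\|P\|_1=\int_0^\pi|P(x)|\,dx$. Projections
are bounded but need not be orthogonal, and $\Rn$ denotes the range. A family of
projections is \emph{disjoint} if $\cQ_n\cQ_m=0$ for $n\ne m$.

The operator $\cL_{P,U}$ acts by $\ell_P$ on the domain
$$
\{\vy\in (AC[0,\pi])^2:\ \ell_P(\vy)\in\HH,\ \ C\vy(0)+D\vy(\pi)=0\},
$$
where $C$ and $D$ are complex $2\times2$ matrices. Let $u_1,\dots,u_4$ be the
columns of the matrix $(C,\,D)$, and let $J_{jk}=\det(u_j,u_k)$.

\begin{definition}
The boundary conditions are \emph{regular} if $J_{14}J_{23}\ne0$. They are
\emph{strongly regular} if, in addition, the roots $z_0$, $z_1$ of
\begin{equation}\label{eq:quad}
J_{23}z^2-(J_{12}+J_{34})z-J_{14}=0
\end{equation}
are distinct.
\end{definition}

Regularity is assumed throughout. The diagonal of $P$ is removed in the usual
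way. The matrix
$$
W(x)=\diag\Big(e^{-i\int_0^xp_1(t)\,dt},\ e^{i\int_0^xp_4(t)\,dt}\Big)
$$
satisfies $BW'+\diag(p_1,p_4)W=0$. Hence $W^{-1}\cL_{P,U}W$ is the Dirac operator
with the summable off-diagonal potential $W^{-1}(P-\diag(p_1,p_4))W$ and the
boundary matrix $(C,\,DW(\pi))$. The columns $u_3$, $u_4$ are multiplied by
nonzero numbers, so the new conditions are regular. Similarity preserves the
spectrum and the basis properties. Thus, as in \cite{SS}, we assume from now on
that
$$
p_1=p_4=0.
$$
For a general potential, strong regularity and the operator $\cL_{0,U}$ refer to
the transformed boundary conditions.

Define $\mu_0$, $\mu_1$ by $e^{i\pi\mu_j}=z_j$ and
$-1<\operatorname{Re}\mu_j\leqslant1$. Then $\mu_0=\mu_1$ exactly when the
conditions are not strongly regular.

\begin{proposition}\label{prop:free}
The eigenvalues of $\cL_{0,U}$, listed with algebraic multiplicity, are
$\lambda^0_{2n+j}=2n+\mu_j$, where $n\in\mathbb Z$ and $j=0,1$. The root vectors
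of $\cL_{0,U}$ span a dense subspace of $\HH$.
\end{proposition}

\begin{proof}
The unitary substitution $\mathbf w(x)=(y_1(x),\,y_2(\pi-x))^t$ turns $\cL_{0,U}$
into $-i\,d/dx$ with the condition
$(u_1,u_4)\mathbf w(0)+(u_3,u_2)\mathbf w(\pi)=0$. Both matrices here are
invertible by regularity, so the condition reads
$\mathbf w(\pi)=\Gamma\mathbf w(0)$ with $\Gamma$ invertible. The eigenvalues of
$\Gamma$ are the roots of $\det(u_1+zu_3,\,u_4+zu_2)=0$, which is equation
\eqref{eq:quad}. Write $\Gamma=e^{i\pi A}$, where the matrix $A$ has eigenvalues
$\mu_0$, $\mu_1$. The substitution $\mathbf w=e^{ixA}\mathbf v$ shows that
$\cL_{0,U}$ is similar to the operator $-i\mathbf v'+A\mathbf v$ with
$\mathbf v(\pi)=\mathbf v(0)$. In the Fourier decomposition
$\HH=\bigoplus_n e^{2inx}\mathbb C^2$ this operator is the orthogonal sum of the
matrices $2nI+A$.
\end{proof}

We use the following standard properties of Riesz projections
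\cite[Ch.~III, \S\S6.4, 6.5, 6.8]{K}.

\begin{THEOREM}\label{A}
Let $L$ be a closed operator whose resolvent $(L-\lambda I)^{-1}$ exists and is
compact for some $\lambda$. Then the spectrum of $L$ consists of isolated
eigenvalues of finite algebraic multiplicity. Let $G$ be a finite union of open
discs with disjoint closures, with no eigenvalues on $\partial G$. Then
$$
-\frac1{2\pi i}\int_{\partial G}(L-\lambda I)^{-1}\,d\lambda
$$
is a projection onto the sum of the root subspaces for the eigenvalues in $G$. It
annihilates all other root subspaces and commutes with the resolvent.
\end{THEOREM}

\begin{definition}
A system of subspaces of $\HH$ is a \emph{Riesz basis of subspaces} if some
bounded and boundedly invertible operator in $\HH$ maps it onto a system of
mutually orthogonal subspaces whose orthogonal sum is $\HH$.
\end{definition}

The next two lemmas are classical (see \cite[Ch.~I, \S4.6]{K} and
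\cite[Ch.~VI, \S5]{GK}). We include their short proofs.

\begin{lemma}\label{lem:rank}
A norm continuous family of projections $\cQ(s)$, $0\leqslant s\leqslant1$, has
constant rank (finite or infinite).
\end{lemma}

\begin{proof}
If $\|\cQ(s)-\cQ(t)\|<1$, then no nonzero vector is fixed by one of these
projections and annihilated by the other. So each is injective on the range of
the other, and their ranks agree. Thus the rank is locally constant.
\end{proof}

\begin{lemma}\label{lem:signs}
Let $\{\cQ_n\}$ be a countable disjoint family of projections in $\HH$ such that,
for some $K>0$,
$$
\sum_n|\langle\cQ_n\vf,\vg\rangle|\leqslant K\|\vf\|\,\|\vg\|,
\qquad \vf,\vg\in\HH.
$$
Then $\sum_n\cQ_n$ converges strongly to a projection $T$, and
$T\cQ_n=\cQ_nT=\cQ_n$. If $T=I$, then $\{\Rn\cQ_n\}$ is a Riesz basis of
subspaces.
\end{lemma}

\begin{proof}
Take finitely many vectors $\vf_n\in\Rn\cQ_n$ and signs $\varepsilon_n=\pm1$. The
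finite sum $\sum\varepsilon_n\cQ_n$ has norm at most $K$ and interchanges the
vectors $\sum\vf_n$ and $\sum\varepsilon_n\vf_n$. The mean of
$\|\sum\varepsilon_n\vf_n\|^2$ over all choices of signs is $\sum\|\vf_n\|^2$.
Hence
\begin{equation}\label{eq:equiv}
K^{-2}\sum\|\vf_n\|^2\leqslant\Big\|\sum\vf_n\Big\|^2
\leqslant K^2\sum\|\vf_n\|^2 .
\end{equation}
For $\vf_n=\cQ_n\vf$ the left inequality gives
$\sum\|\cQ_n\vf\|^2\leqslant K^4\|\vf\|^2$. The right one then shows that
$T\vf=\sum\cQ_n\vf$ converges unconditionally. We have $\|T\|\leqslant K$, and
disjointness gives $T\cQ_n=\cQ_nT=\cQ_n$ and $T^2=T$. If $T=I$, then by
\eqref{eq:equiv} the map $\vf\mapsto(\cQ_n\vf)_n$ is an isomorphism of $\HH$ onto
the external orthogonal sum $\bigoplus_n\Rn\cQ_n$. It sends $\Rn\cQ_n$ onto the
$n$th summand. It remains to identify this sum unitarily with $\HH$.
\end{proof}

\section{Asymptotic formulas.}

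We consider all the operators $\cL_s=\cL_{sP,U}$, $s\in\mathbb C$,
$|s|\leqslant2$, together. Fix the strip
$$
\Pi=\{\lambda:|\operatorname{Im}\lambda|\leqslant\alpha\},\qquad
\alpha=1+\max_j|\operatorname{Im}\mu_j|.
$$
The letter $c$ denotes various constants independent of $x$, $n$, $s$,
$\lambda\in\Pi$ and of the functions $\vf$, $\vg$.

Let $E(x,\lambda)$ be the matrix solution of $BE'+sPE=\lambda E$ with
$E(0,\lambda)=I$; we omit $s$ from the notation. By successive approximations,
$E$ and $E^{-1}$ are entire functions of $(\lambda,s)$ with values in the
continuous matrix functions on $[0,\pi]$. Put
$$
E=E_0Z,\qquad E_0(x,\lambda)=\diag(e^{i\lambda x},e^{-i\lambda x}).
$$
Then $Z(0,\lambda)=I$ and
$$
Z'=sQZ,\quad (Z^{-1})'=-sZ^{-1}Q,\quad\text{where}\quad
Q=\begin{pmatrix}0&-ip_2e^{-2i\lambda x}\\ ip_3e^{2i\lambda x}&0\end{pmatrix}.
$$
For $\lambda\in\Pi$ we have $|Q|\leqslant e^{2\pi\alpha}|P|$, so Gronwall's
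inequality gives
\begin{equation}\label{eq:Z}
|Z^{\pm1}(x,\lambda)|\leqslant c,\qquad
|(Z^{\pm1})'(x,\lambda)|\leqslant c|P(x)|\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{lem:asymp}
$E(\pi,\lambda)=E_0(\pi,\lambda)+o(1)$ as $\lambda\to\infty$ in $\Pi$, uniformly
in $|s|\leqslant2$.
\end{lemma}

\begin{proof}
The matrix $F(x,\lambda)=\int_0^xQ(t,\lambda)\,dt$ does not depend on $s$ and is
bounded on $[0,\pi]\times\Pi$. For each $x$ it tends to zero as
$\lambda\to\infty$ in $\Pi$, by the Riemann--Lebesgue lemma (whose proof by
approximation with step functions applies in a strip). Integration by parts gives
$$
Z(\pi,\lambda)-I=s\int_0^\pi F'Z\,dx
=sF(\pi,\lambda)Z(\pi,\lambda)-s\int_0^\pi FZ'\,dx .
$$
By \eqref{eq:Z}, the norm of the right side is at most
$c|F(\pi,\lambda)|+c\int_0^\pi|F|\,|P|\,dx$. This tends to zero by dominated
convergence. Since $E_0(\pi,\lambda)$ is bounded in $\Pi$, the lemma follows.
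\end{proof}

For $\vf,\vg\in\HH$ define the vectors
$$
a_{\vf}(\lambda)=\int_0^\pi E^{-1}(x,\lambda)B^{-1}\vf(x)\,dx,\qquad
b_{\vg}(\lambda)=\int_0^\pi E(x,\lambda)^*\vg(x)\,dx,
$$
where the star denotes the conjugate transpose.

\begin{lemma}\label{lem:bessel}
For all $\lambda\in\Pi$ and $|s|\leqslant2$,
$$
\sum_{n\in\mathbb Z}|a_{\vf}(\lambda+2n)|^2\leqslant c\|\vf\|^2,\qquad
\sum_{n\in\mathbb Z}|b_{\vg}(\lambda+2n)|^2\leqslant c\|\vg\|^2 .
$$
\end{lemma}

\begin{proof}
Since $E_0(x,2n)^{-1}=E_0(x,2n)^*=E_0(x,-2n)$, both sequences have the form
$$
d_n=\int_0^\pi X_n(x)E_0(x,-2n)\vh(x)\,dx .
$$
For the first one, $X_n=Z^{-1}(x,\lambda+2n)$ and $\vh=E_0(x,-\lambda)B^{-1}\vf$,
so that $\|\vh\|\leqslant c\|\vf\|$. For the second, $X_n=Z(x,\lambda+2n)^*$ and
$\vh=E_0(x,\lambda)^*\vg$, so that $\|\vh\|\leqslant c\|\vg\|$. Put
$$
\vh_n(x)=\int_0^xE_0(t,-2n)\vh(t)\,dt .
$$
Bessel's inequality for the system $\{e^{2int}\}$, applied to the components of
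$\chi_{[0,x]}\vh$, gives
$$
\sum_n|\vh_n(x)|^2\leqslant\pi\|\vh\|^2\qquad\text{for every }x\in[0,\pi].
$$
Integrating by parts, we get
$d_n=X_n(\pi)\vh_n(\pi)-\int_0^\pi X_n'\vh_n\,dx$. By \eqref{eq:Z} and the
Cauchy--Schwarz inequality,
$$
|d_n|^2\leqslant c|\vh_n(\pi)|^2+c\|P\|_1\int_0^\pi|P(x)|\,|\vh_n(x)|^2\,dx .
$$
Summation over $n$ yields $\sum_n|d_n|^2\leqslant c\pi(1+\|P\|_1^2)\|\vh\|^2$.
\end{proof}

\section{The resolvent and the spectral projections.}

The solutions of $\ell_{sP}(\vy)=\lambda\vy+\vf$ are
$$
\vy(x)=E(x,\lambda)\Big(\omega+\int_0^xE^{-1}(t,\lambda)B^{-1}\vf(t)\,dt\Big),
\qquad\omega\in\mathbb C^2 .
$$
For them $U(\vy)=M(\lambda)\omega+DE(\pi,\lambda)a_{\vf}(\lambda)$, where
$M(\lambda)=C+DE(\pi,\lambda)$. If $M(\lambda)$ is singular, then $\lambda$ is an
eigenvalue of $\cL_s$. Otherwise the resolvent
$\fR_s(\lambda)=(\cL_s-\lambda I)^{-1}$ exists, and
\begin{equation}\label{eq:res}
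\begin{split}
(\fR_s(\lambda)\vf)(x)={}&E(x,\lambda)\int_0^xE^{-1}(t,\lambda)B^{-1}\vf(t)\,dt\\
&-E(x,\lambda)M^{-1}(\lambda)DE(\pi,\lambda)\,a_{\vf}(\lambda).
\end{split}
\end{equation}
This operator has a bounded integral kernel, so it is compact. It is holomorphic
in $(\lambda,s)$ in the operator norm wherever $M$ is invertible. The first term
in \eqref{eq:res} is entire.

Fix $r\in(0,1)$ such that the closed discs of radius $r$ about distinct
eigenvalues of $\cL_0$ are disjoint. If the conditions are not strongly regular,
take $r=1/4$. Put
$$
G_n=\{\lambda:|\lambda-\lambda^0_{2n}|<r\}\cup
\{\lambda:|\lambda-\lambda^0_{2n+1}|<r\}=G_0+2n .
$$
Each $G_n$ consists of one or two discs, and its closure lies in $\Pi$.

The matrix $M_0(\lambda)=C+DE_0(\pi,\lambda)$ has period $2$. It is invertible on
the compact set $\partial G_0$, which contains no eigenvalues of $\cL_0$. Hence
$M_0^{-1}$ is bounded on $\bigcup_n\partial G_n$. By Lemma~\ref{lem:asymp}, for
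any sufficiently large integer $N\geqslant1$ the matrix $M(\lambda)$ is
invertible and
\begin{equation}\label{eq:M}
|M^{-1}(\lambda)DE(\pi,\lambda)|\leqslant c\qquad
\text{for }\lambda\in\partial G_n,\ \ |n|\geqslant N,\ \ |s|\leqslant2 .
\end{equation}
Fix such an $N$. Every $\cL_s$ thus has a compact resolvent, and in particular is
closed. By Theorem~\ref{A}, for each $s$ the operators
$$
\cP_n(s)=-\frac1{2\pi i}\int_{\partial G_n}\fR_s(\lambda)\,d\lambda,
\qquad|n|\geqslant N,
$$
form a disjoint family of projections. They are holomorphic in $|s|<2$, so
Lemma~\ref{lem:rank} and Proposition~\ref{prop:free} give
\begin{equation}\label{eq:two}
\dim\Rn\cP_n(1)=\dim\Rn\cP_n(0)=2 .
\end{equation}

\begin{theorem}\label{th:est}
There is a constant $K$ such that, for all $|s|\leqslant2$ and $\vf,\vg\in\HH$,
$$
\sum_{|n|\geqslant N}|\langle\cP_n(s)\vf,\vg\rangle|\leqslant K\|\vf\|\,\|\vg\| .
$$
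\end{theorem}

\begin{proof}
The entire term in \eqref{eq:res} integrates to zero. Therefore
$$
\langle\cP_n(s)\vf,\vg\rangle=\frac1{2\pi i}\int_{\partial G_n}
\big(M^{-1}(\lambda)DE(\pi,\lambda)a_{\vf}(\lambda),\,b_{\vg}(\lambda)\big)\,d\lambda .
$$
Using \eqref{eq:M} and translating each contour to $\partial G_0$, we obtain
$$
\sum_{|n|\geqslant N}|\langle\cP_n(s)\vf,\vg\rangle|\leqslant
c\int_{\partial G_0}\sum_{n\in\mathbb Z}
|a_{\vf}(\lambda+2n)|\,|b_{\vg}(\lambda+2n)|\,|d\lambda| .
$$
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:bessel}, the integrand does
not exceed $c\|\vf\|\,\|\vg\|$.
\end{proof}

\section{Completeness.}

By Theorem~\ref{th:est} and Lemma~\ref{lem:signs}, the strongly convergent series
$$
\cS(s)=I-\sum_{|n|\geqslant N}\cP_n(s)
$$
defines a projection disjoint from all $\cP_n(s)$. Put
$\Omega=\bigcup_{|n|\geqslant N}G_n$. By Theorem~\ref{A}, the projection $\cS(s)$
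commutes with $\fR_s(\lambda)$, annihilates the root vectors of $\cL_s$ with
eigenvalues in $\Omega$, and fixes all other root vectors.

\begin{theorem}\label{th:compl}
The projection $\cS(1)$ has rank $4N-2$. Its range is the sum of the root
subspaces of $\cL_{P,U}$ for all eigenvalues outside $\Omega$. In particular, the
root vectors of $\cL_{P,U}$ are complete in $\HH$.
\end{theorem}

\begin{proof}
The partial sums $T_m(s)=\sum_{N\leqslant|n|\leqslant m}\cP_n(s)$ are holomorphic
in the disc $|s|<2$, and $\|T_m(s)\|\leqslant K$ there by Theorem~\ref{th:est}.
Cauchy's estimate gives $\|T_m'(s)\|\leqslant K$ for $s\in[0,1]$. The resulting
Lipschitz bound passes to the strong limit:
$$
\|\cS(s)-\cS(t)\|\leqslant K|s-t|,\qquad s,t\in[0,1].
$$
By Proposition~\ref{prop:free}, the root vectors of $\cL_0$ are complete, and
those with eigenvalues outside $\Omega$ span a subspace of dimension $2(2N-1)$.
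The projection $\cS(0)$ fixes the latter vectors and annihilates the others, so
its rank is $4N-2$. By Lemma~\ref{lem:rank}, $\cS(1)$ has the same rank.

Take $\lambda\in\partial G_N$. The injective operator $\fR_1(\lambda)$ maps the
finite-dimensional space $\Rn\cS(1)$ into itself, hence onto itself. So this
space lies in the domain of $\cL_1=\cL_{P,U}$ and is invariant under $\cL_1$. By
the Jordan decomposition, it is spanned by root vectors of $\cL_1$. Finally, the
root vectors fixed by $\cS(1)$ are exactly those with eigenvalues outside
$\Omega$.
\end{proof}

\begin{proposition}\label{prop:eig}
The eigenvalues of $\cL_{P,U}$, counted with algebraic multiplicity, can be
numbered by $k\in\mathbb Z$ so that $\lambda_k=\lambda_k^0+o(1)$ as
$|k|\to\infty$ and, for $|n|\geqslant N$, the eigenvalues in $G_n$ are
$\lambda_{2n}$ and $\lambda_{2n+1}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:rank} to the Riesz projection of $\cL_s$ for a single disc
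of $G_n$, $|n|\geqslant N$. It shows that the disc contains equally many
eigenvalues of $\cL_1$ and $\cL_0$, and we give them the same indices. By
Theorem~\ref{th:compl}, exactly $4N-2$ eigenvalues remain for the $4N-2$ unused
indices. The count in a single disc also applies with any smaller radius in place
of $r$, once $|n|$ is large enough. Hence $\lambda_k-\lambda_k^0\to0$.
\end{proof}

\section{The Riesz basis property of subspaces.}

Let $N_0\geqslant1$ be any integer. For $|n|\geqslant N_0$, denote by $\cH_n$ the
sum of the root subspaces of $\cL_{P,U}$ for the eigenvalues in $G_n$. Denote by
$\cH_0$ the sum of all the remaining root subspaces. (If $N_0$ is small, finitely
many of these spaces may be zero; they can be omitted.)

\begin{theorem}\label{th:main}
Let the potential be summable and the boundary conditions regular. Then
$\{\cH_0,\,\cH_n\}_{|n|\geqslant N_0}$ is a Riesz basis of subspaces in $\HH$.
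All these subspaces are finite-dimensional. For all sufficiently large $|n|$, the
subspace $\cH_n$ is two-dimensional and corresponds to the eigenvalues
$\lambda_{2n}$, $\lambda_{2n+1}$.
\end{theorem}

\begin{proof}
We may take $N\geqslant N_0$. For $|n|\geqslant N$ put $\cQ_n=\cP_n(1)$, so that
$\Rn\cQ_n=\cH_n$. The last assertion follows from \eqref{eq:two} and
Proposition~\ref{prop:eig}.

By Theorem~\ref{th:compl}, the finite-dimensional space $\Rn\cS(1)$ is the direct
sum of $\cH_0$ and the $\cH_n$ with $N_0\leqslant|n|<N$. For these finitely many
indices, let $\cQ_n$ be $\cS(1)$ followed by the projection of this direct sum
onto $\cH_n$. The whole family $\{\cQ_n\}$ is disjoint, and its sum is $I$. It
satisfies the hypothesis of Lemma~\ref{lem:signs}, since only finitely many
bounded projections have been added to those of Theorem~\ref{th:est}. That lemma
completes the proof.
\end{proof}

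If the conditions are regular but not strongly regular, $G_n$ is the disc
$|\lambda-\lambda_{2n}^0|<1/4$, and Theorem~\ref{th:main} is the main theorem of
\cite{SS}.

\begin{remark}
In the strongly regular case the same argument gives a Riesz basis without
parentheses. Each $G_n$ then consists of two discs, and $\cP_n(1)$ is the sum of
the two corresponding Riesz projections, each of rank one. The proof of
Theorem~\ref{th:est} estimates the integrand by its modulus, so it applies to
this finer family. Choose a basis of root vectors in $\Rn\cS(1)$ and split
$\cS(1)$ accordingly into projections of rank one. By Lemma~\ref{lem:signs} and
\eqref{eq:equiv}, these vectors, together with the normalized eigenfunctions for
the eigenvalues in $\Omega$, form a Riesz basis of $\HH$.
\end{remark}

\end{document}
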